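\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Htilde}{\widetilde H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\allowdisplaybreaks

\begin{document}

\title{Macdonald intersection polynomials are $k$-Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu^1,\ldots,\mu^m$ be partitions, any two of which differ by moving one cell, and let $I$ be their Macdonald intersection polynomial. We prove that $\omega I$ is $k$-Schur positive if and only if every $\mu^j$ has at most $k$ rows. The same holds for all the other Bergeron--Garsia components, and the positivity persists when $t$ is replaced by a separate parameter for each row. For $m=2$ this strengthens Butler's positivity conjecture, proved by Guo, Kang and Xiong. The results follow from a positivity theorem for characters of quiver Hecke algebras.
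\end{abstract}

\maketitle

\section{Introduction}

Let $\mu\vdash n$ be a partition, identified with its diagram. Rows are numbered $1,2,\ldots$ from the bottom and columns $1,2,\ldots$ from the left. Let $T_\mu$ be the product of $q^{a-1}t^{i-1}$ over the cells of $\mu$, where $i$ is the row of the cell and $a$ is its column. The modified Macdonald polynomial $\Htilde_\mu(X;q,t)$ is Schur positive by a theorem of Haiman \cite{Haiman}.

Call $\lambda,\mu\vdash n$ \emph{adjacent} if $|\lambda\cup\mu|=n+1$. Guo, Kang and Xiong proved the following conjecture of Butler \cite{Butler}.

\begin{theorem}[\cite{GKX}]\label{thm:butler}
If $\lambda$ and $\mu$ are adjacent, then the Schur coefficients of
$(T_\lambda\Htilde_\mu-T_\mu\Htilde_\lambda)/(T_\lambda-T_\mu)$ lie in $\ZZ_{\ge0}[q,t]$.
\end{theorem}

Now let $\mu^1,\ldots,\mu^m\vdash n$ be pairwise adjacent, with $m\ge2$, and let $\nu$ be their union. By the usual description of cliques in a Johnson graph, $\nu$ has corners $c_1,\ldots,c_m$ such that one of the following holds:
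\begin{itemize}
\item[(P)] $\mu^j=\nu\setminus\{c_j\}$ for all $j$;
\item[(S)] $\mu^j=\nu\setminus\{c_l:l\ne j\}$ for all $j$.
\end{itemize}
So the $\mu^j$ are predecessors of one partition or successors of one partition. Put $T_j=T_{\mu^j}$ and
\begin{equation}\label{eq:Id}
I_d=\sum_{j=1}^m(-T_j)^d\prod_{l\ne j}\frac{T_l}{T_l-T_j}\;\Htilde_{\mu^j}\qquad(0\le d<m).
\end{equation}
Then $I_0$ is the \emph{Macdonald intersection polynomial}, which for $m=2$ is the quotient in Theorem \ref{thm:butler}. Up to monomials, the $I_d$ are the components in the Science Fiction of Bergeron and Garsia \cite{BG}.

The $k$-Schur functions $s^{(k)}_\theta(X;q)$, indexed by partitions with $\theta_1\le k$, go back to Lapointe, Lascoux and Morse \cite{LLM}. We use the definition in \cite{BMPS}, where they are shown to be Schur positive. Let $\omega$ be the involution $s_\theta\mapsto s_{\theta'}$.

\begin{remark}
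(1) Monomial positivity in Theorem \ref{thm:butler} is due to Kim, Lee and Oh \cite{KLO}, and a second proof of the theorem to Khoroshkin and Makedonskyi \cite{KM}. In case (P), Guo, Kang, Su and Xiong \cite{GKSX} identified $I_0$ with the character of an intersection of Garsia--Haiman modules and established the decomposition predicted in \cite{BG}. This gives Schur positivity in case (P) for every $m$.

(2) Kato \cite{Kato} proved that $\omega\Htilde_\mu$ is $k$-Schur positive when $\mu$ has at most $k$ rows. Bai, Guo, Su and Xiong obtained this independently; see the introduction of \cite{Kato}. We use their general criterion, recalled as Theorem \ref{thm:kato}.
\end{remark}

We show that the signed combinations \eqref{eq:Id} also have this finer positivity, at every level $k$ where it is possible.

\begin{theorem}\label{thm:main}
Let $\mu^1,\ldots,\mu^m$ be pairwise adjacent, $0\le d<m$ and $k\ge1$. Then
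\[
\omega I_d\in\bigoplus_{\theta\vdash n,\ \theta_1\le k}\ZZ_{\ge0}[q,t]\,s^{(k)}_\theta(X;q)
\]
if and only if every $\mu^j$ has at most $k$ rows.
\end{theorem}

For example, the pair $(3,1)$, $(2,2)$ gives
\[
\omega I_0=(s_{1111}+qs_{211}+q^2s_{22})+t(s_{211}+qs_{31})=s^{(2)}_{1111}+t\,s^{(2)}_{211}.
\]
Since $\Htilde_{\mu'}(X;q,t)=\Htilde_\mu(X;t,q)$, the theorem also holds with columns in place of rows and $s^{(k)}_\theta(X;t)$ in place of $s^{(k)}_\theta(X;q)$.

We prove more. Suppose that $\nu$ has at most $k$ rows, and let $\bt=(t_2,\ldots,t_k)$ be independent variables. The Haglund--Haiman--Loehr formula \cite{HHL} gives the weight $t^{h-i+1}$ to a descent in row $i$ of a column of height $h$. We use the weight $t_it_{i+1}\cdots t_h$ instead, and we record the row of every entry. This produces a linear combination $\sH_j$ of words in $1,\ldots,k$, which depends on the pair $\mu^j\subset\nu$ and is defined in \eqref{eq:Hj}. An explicit linear map $\Theta$ sends it to a function $\Theta(\sH_j)$ which specializes to $\Htilde_{\mu^j}$ at $t_2=\cdots=t_k=t$. We deform $T_j$ likewise, replacing $q^{a-1}t^{i-1}$ by $q^{a-1}t_2\cdots t_i$.

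\begin{theorem}\label{thm:multi}
For $0\le d<m$ there is a finite-dimensional multigraded module $M_d$ over the quiver Hecke algebra of type $A_k$ such that
\[
\ch M_d=\sum_{j=1}^m(-T_j)^d\prod_{l\ne j}\frac{T_l}{T_l-T_j}\;\sH_j .
\]
The function $I_d(X;q,\bt):=\Theta(\ch M_d)$ is the Frobenius characteristic of a multigraded $S_n$-module, and
\[
\omega I_d(X;q,\bt)\in\bigoplus_{\theta\vdash n,\ \theta_1\le k}\ZZ_{\ge0}[q,t_2,\ldots,t_k]\,s^{(k)}_\theta(X;q).
\]
\end{theorem}

By \cite{VV}, the first assertion says that Butler's positivity already holds in the dual canonical basis, before one passes to symmetric functions. To our knowledge both theorems are new for $m=2$, as is the Schur positivity of $I_d(X;q,\bt)$. We do not obtain a combinatorial rule for the coefficients, and we do not treat the families of \cite{KO} that are not pairwise adjacent.

The modules are built from polynomial functions on fillings. The construction uses neither the Hilbert scheme nor the $n!$ theorem.

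\section{Fillings with holes}

We write $[n]=\{1,\ldots,n\}$. For a statement $E$, the symbol $[E]$ is $1$ if $E$ holds and $0$ otherwise.

A \emph{diagram} is a sequence of columns of arbitrary heights standing on a common base line. Let $h_a$ be the height of column $a$. A \emph{filling with holes $Z$}, where $Z$ is a set of columns, puts $\infty$ in the bottom cells of the columns in $Z$ and positive integers in the remaining $n$ cells. It is \emph{standard} if these integers are $1,\ldots,n$. We write $a_i$ for the entry of column $a$ in row $i$, with $a_0=\infty$, $a_{h_a+1}=0$ and $[\infty>\infty]=0$. The cell of $a_i$ is a \emph{descent} if $a_i>a_{i-1}$.

We always name a pair of columns $(a,b)$ so that either $h_a>h_b$, or $h_a=h_b$ and $a$ is left of $b$. Set $\chi(x,y,z)=[x>y]+[y>z]-[x>z]\in\{0,1\}$ and
\[
\iota_i=\chi(a_i,b_i,a_{i-1}),\qquad \kappa_i=\chi(a_{i+1},b_i,a_i)\qquad(1\le i\le h_b).
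\]
Let $\inv_{ab}=\sum_i\iota_i$ if $a$ is left of $b$, and $\inv_{ab}=\sum_i\kappa_i$ otherwise. For a filling $\sigma$ put
\[
\inv\sigma=\sum_{(a,b)}\inv_{ab}(\sigma),\qquad \bt^\sigma=\prod_{a_i>a_{i-1}}t_it_{i+1}\cdots t_{h_a}.
\]
These statistics come from \cite{HHL,HHL2}. For the diagram of a partition $\mu$ with no holes and all $t_i=t$, the main theorem of \cite{HHL} reads $\Htilde_\mu=\sum_\sigma q^{\inv\sigma}\bt^\sigma X^\sigma$. Here $X^\sigma$ is the product of the variables indexed by the finite entries.

The \emph{row word} of a standard filling is $\bi(\sigma)=(i_1,\ldots,i_n)$, where $i_v$ is the row containing $v$. Define the formal combination of words
\[
\sC_Z=\sum_{\sigma\text{ standard with holes }Z}q^{\inv\sigma}\,\bt^\sigma\,\bi(\sigma).
\]
Define a linear map $\Theta$ on words by
\[
\Theta(\bi)=\sum_g\frac{X_{g(1)}\cdots X_{g(n)}}{\prod_{c,i}\bigl[\#\{v:g(v)=c,\ i_v=i\}\bigr]_q!}.
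\]
The sum is over weakly increasing $g\colon[n]\to\ZZ_{>0}$ such that $g(v)=g(v+1)$ implies $i_v\ge i_{v+1}$, and $[\,\cdot\,]_q!$ is the $q$-factorial.

\begin{lemma}\label{lem:std}
We have $\Theta(\sC_Z)=\sum_\rho q^{\inv\rho}\bt^\rho X^\rho$, summed over all fillings with holes $Z$.
\end{lemma}

\begin{proof}
The pairs $(\sigma,g)$ with $g\circ\sigma=\rho$ arise by numbering equal entries of $\rho$ from the top row down, in any order within a row. Every comparison in $\inv$ and $\bt^\sigma$ between different rows asks whether the upper entry is larger, so it has the same outcome for $\sigma$ and $\rho$. Two cells in one row contribute exactly one term $[\text{left entry}>\text{right entry}]$ to $\inv$. Summing over the orders within rows therefore gives the $q$-factorials.
\end{proof}

Fix a pair $(a,b)$ and a standard filling, and put $h=h_b$. Row $i\le h$ is \emph{free} if $a_i\ne b_i$. The free rows form an interval $[i_0,h]$, where $i_0=2$ if both columns have holes and $i_0=1$ otherwise. The \emph{cube} of the filling consists of the fillings obtained by exchanging $a_i$ and $b_i$ in any set of free rows. Such an exchange may move a hole, but it preserves the row word. The numbers $\epsilon_i=[a_i>b_i]$, for $i$ free, are coordinates on the cube.

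Consecutive free rows \emph{interlace} if their four entries in $a$ and $b$, listed increasingly, alternate between the two rows. A \emph{block} is a maximal interval $[r,s]$ of free rows in which consecutive rows interlace. Its \emph{bits} are $\iota_r,\iota_{r+1},\ldots,\iota_s,\kappa_s$. For $2\le i\le h$, let $D_i$ be the number of descents of $a$ and $b$ in row $i$. Let $D$ be the number of descents of $a$ in rows at most $h+1$. On the cube,
\begin{equation}\label{eq:weight}
\bt^\sigma=\mathrm{const}\cdot\delta^{D}\prod_{i=2}^h(t_i\cdots t_h)^{D_i},\qquad\delta=t_{h+1}\cdots t_{h_a}.
\end{equation}
We write $\doteq$ for equality of functions on the cube up to an additive constant.

\begin{lemma}\label{lem:cube}
\begin{enumerate}
\item Let $[r,s]$ be a block. Then $\iota_i=\kappa_{i-1}$ for $r<i\le s$. Modulo $2$, we have $\iota_r\doteq\epsilon_r$, $\kappa_s\doteq\epsilon_s$, and $\iota_i\doteq\epsilon_{i-1}+\epsilon_i$ for $r<i\le s$.
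\item $D_i\doteq-\iota_i$ if rows $i-1$ and $i$ lie in one block, and $D_i\doteq0$ otherwise.
\item $2D\doteq-(\text{the sum of the bits of all blocks})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is a free row. For $i$ free we have, modulo $2$,
\begin{align*}
\iota_i&\equiv\epsilon_i+[a_{i-1}\text{ is strictly between }a_i\text{ and }b_i],\\
\kappa_i&\equiv1+\epsilon_i+[a_{i+1}\text{ is strictly between }a_i\text{ and }b_i].
\end{align*}
If two consecutive free rows interlace, exactly one entry of either row lies between the entries of the other. Otherwise both do or neither does. This gives the congruences. If rows $i-1$ and $i$ interlace, then both or neither of $b_i,b_{i-1}$ lie between $a_i$ and $a_{i-1}$. Hence $\chi(a_i,b_i,a_{i-1})=\chi(a_i,b_{i-1},a_{i-1})$, which proves (1).

For interlacing rows, inspection of the four placements gives $D_i=1-\iota_i$ if the smallest entry is in row $i$, and $D_i=2-\iota_i$ if it is in row $i-1$. In all other cases $D_i$ does not depend on the placement. This proves (2).

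For $i_0<i\le h$, the sum $D_i+[a_i>b_{i-1}]+[b_i>a_{i-1}]$ is constant. So is $[a_{h+1}>a_h]+[a_{h+1}>b_h]$. The definitions of $\iota$ and $\kappa$ now give
\begin{align*}
2[a_i>a_{i-1}]&\doteq\epsilon_i-\epsilon_{i-1}-\iota_i-(\kappa_{i-1}+D_i)\qquad(i_0<i\le h),\\
2[a_{h+1}>a_h]&\doteq-\epsilon_h-\kappa_h.
\end{align*}
Add these relations and use (1), (2) and $\epsilon_{i_0}=\iota_{i_0}$ to obtain (3).
\end{proof}

To \emph{flip} a block $[r,s]$ is to exchange $a_i$ and $b_i$ in all its rows. By Lemma \ref{lem:cube}, a flip complements $\iota_r$ and $\kappa_s$, and it fixes every other bit and every $D_i$. Flips of this kind appear in \cite{LN,AMM,JL}. The next lemma is a version, keeping track of row words, of the column exchange rule and the two-column decomposition of \cite{KLO}.

\begin{lemma}\label{lem:exchange}
Let $a,b$ be neighboring columns with $h_a>h_b$. Use superscripts $ab$ and $ba$ for the two diagrams given by their two orders.
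\begin{enumerate}
\item If $Z$ contains both or neither of $a,b$, then $\sC^{ab}_Z=\sC^{ba}_Z$.
\item If $Z$ contains neither, there are combinations of words $P,Q$ such that
\begin{align*}
\sC^{ab}_{Z\cup b}&=P+Q,&\sC^{ba}_{Z\cup b}&=qP+Q,\\
\sC^{ba}_{Z\cup a}&=P+\zeta Q,&\sC^{ab}_{Z\cup a}&=qP+\zeta Q.
\end{align*}
Here $\zeta=q^{\gamma+1}/\delta$, and $\gamma$ counts the other columns $c$ that lie to the right with $h_b<h_c\le h_a$ or to the left with $h_b\le h_c<h_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $W=q^{\inv-\inv_{ab}}\bt^\sigma$ is the same for both orders. Consider on a cube the contribution to $\inv$ of the two pairs that a third column $c$ forms with $a$ and $b$. The comparisons involving an entry of $c$ have constant sum, because $c$ lies on the same side of $a$ and $b$. The other terms count descents of $a$ and $b$ with a minus sign. Up to a constant they add up to $-D$ if $c$ is counted by $\gamma$, and to minus a (possibly empty) sum of $D_i$ otherwise. By \eqref{eq:weight}, $W$ is $(\delta q^{-\gamma})^D$ times a function of the $D_i$.

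Thus flipping a block with $\iota_r\ne\kappa_s$ preserves $W$, while flipping a block with $\iota_r=\kappa_s=0$ multiplies $W$ by $q^\gamma/\delta$. The involution that flips all blocks with $\iota_r\ne\kappa_s$ exchanges $\sum\iota_i$ and $\sum\kappa_i$. This proves (1).

For (2), apply this involution to all blocks except the lowest one, $[1,s]$. It shows that in the order $ba$ we may replace $\inv_{ab}$ by $\kappa_s+\sum_{i>1}\iota_i$. The hole is in $a$ exactly when $\iota_1=1$. Let $P$ and $Q$ be the contributions, in the order $ab$, of the fillings with $(\iota_1,\kappa_s)=(0,1)$ and $(0,0)$. Flipping the lowest block shows that the states $(0,1)$, $(1,0)$, $(0,0)$, $(1,1)$ contribute $P,qP,Q,\zeta Q$ in the order $ab$, and $qP,P,Q,\zeta Q$ in the order $ba$.
\end{proof}

Return to $\mu^1,\ldots,\mu^m$ and $\nu$, and label the columns of $\nu$ by $1,\ldots,p$. An \emph{arrangement} is a reordering of these columns in which columns of equal height keep their relative order. In an arrangement $\gamma=b-a-1$, so
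\begin{equation}\label{eq:zeta}
\zeta=z_b/z_a,\qquad\text{where }z_a=q^{a-1}t_2\cdots t_{h_a}.
\end{equation}
Let $Z_j$ be the set of columns that meet $\nu\setminus\mu^j$. Then $T_j\prod_{a\in Z_j}z_a$ does not depend on $j$. A column ending in a corner is the last one of its height, so we can define
\begin{equation}\label{eq:Hj}
\sH_j=\sC_{Z_j}\quad\text{for an arrangement with the columns of $Z_j$ at the right end.}
\end{equation}
By Lemma \ref{lem:exchange}(1), the choice of such an arrangement does not matter.

\begin{lemma}\label{lem:special}
If all $t_i=t$, then $\Theta(\sH_j)=\Htilde_{\mu^j}$.
\end{lemma}

\begin{proof}
We use the cycling of columns from \cite{HHL2,KLO}. In a filling, delete the holes, let the columns of $Z_j$ drop by one row, and move them together to the left end. This preserves $X^\sigma$ and the power of $t$. It also preserves the naming $(a,b)$ of each pair and the number $\inv_{ab}$. Indeed, if both columns had holes, we only lose $\iota_1=\kappa_1=0$. If only $b$ had a hole, then $\iota_1=0$ and $\iota_{i+1}$ becomes $\kappa_i$. If only $a$ had a hole, then $\kappa_i$ becomes $\iota_i$.

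The new diagram has no holes, and its nonempty columns are those of $\mu^j$ in some order. Lemmas \ref{lem:std} and \ref{lem:exchange}(1) allow us to sort them, and the formula of \cite{HHL} applies.
\end{proof}

\section{Quiver Hecke algebras and $k$-Schur positivity}

We write $\dim_q$ for graded dimension. The following counting argument, familiar from equivariant cohomology, will be used twice. The \emph{leading point} of a nonzero function on a finite totally ordered set is the largest point of its support.

\begin{lemma}\label{lem:count}
Let $\bS$ be a polynomial ring in $p$ variables, $\Omega$ a finite totally ordered set, and $L$ a graded $\bS$-module of functions $\Omega\to\bS$. Let $\pi_\sigma\in\bS$, for $\sigma\in\Omega$, be nonzero and homogeneous. Suppose that $\pi_\sigma$ divides $f(\sigma)$ whenever $f\in L$ has leading point $\sigma$, and that coefficientwise
\[
\dim_qL\ge(1-q)^{-p}\sum_\sigma q^{\deg\pi_\sigma}.
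\]
Then there are homogeneous $f_\sigma\in L$ with leading point $\sigma$ and $f_\sigma(\sigma)=\pi_\sigma$. For any such choice, the $f_\sigma$ with $\sigma\le\sigma_0$ form a basis of the submodule supported on $\{\sigma\le\sigma_0\}$.
\end{lemma}

\begin{proof}
Filter $L$ by leading point. Evaluation at $\sigma$ embeds the $\sigma$-th quotient in $\pi_\sigma\bS$, and the inequality forces each of these embeddings to be onto.
\end{proof}

Fix $n_1,\ldots,n_k\ge0$ with sum $n$, and let $\mathcal W$ be the set of words $\bi\colon[n]\to[k]$ with $n_i$ letters equal to $i$. Let $1_\bi$, for $\bi\in\mathcal W$, be orthogonal idempotents, and let $\tau_v=(v\ \,v+1)$. The \emph{quiver Hecke algebra} $R$ of type $A_k$ \cite{KL,Rou} is the subalgebra of $\bigl(\bigoplus_\bi\CC(y_1,\ldots,y_n)1_\bi\bigr)\rtimes S_n$ generated by the $1_\bi$, the $y_v$, and the elements $\psi_v$ given by
\[
\psi_v1_\bi=\begin{cases}
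(y_v-y_{v+1})^{-1}(1-\tau_v)1_\bi&\text{if }i_v=i_{v+1},\\
(y_v-y_{v+1})\tau_v1_\bi&\text{if }i_v=i_{v+1}+1,\\
\tau_v1_\bi&\text{otherwise.}
\end{cases}
\]
It acts on $\bigoplus_\bi\CC[y]1_\bi$. We grade it by $\deg y_v=1$ and $\deg\tau_v=0$. This is the usual grading, up to doubling degrees and shifting each $1_\bi M$. The \emph{character} of a graded module is $\ch M=\sum_\bi\dim_q(1_\bi M)\,\bi$. A \emph{multigraded} module is a direct sum of graded modules indexed by monomials in $\bt$, and its character records these monomials.

We need two known facts about $R$. First, $R$ is Noetherian of finite global dimension \cite{McN}. Second, the classes of the modules $R1_\bi$ span the Grothendieck group of finitely generated graded projective modules over $\mathbb Q(q)$ \cite{KL}.

Let $A=\CC[\xi_1,\ldots,\xi_n]\rtimes S_n$, with $\deg\xi_v=1$. We regard the irreducible $S_n$-module $S^\theta$ as an $A$-module killed by the $\xi_v$, and we write $\Frob$ for the graded Frobenius characteristic.

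\begin{theorem}[{Kato \cite[Corollary B]{Kato}; Bai--Guo--Su--Xiong}]\label{thm:kato}
Let $V$ be a finite-dimensional, nonnegatively graded $A$-module with $\operatorname{Ext}^\bullet_A(V,S^\theta)=0$, in all internal degrees, whenever $\theta_1>k$. Then $\Frob V\in\sum_\theta\ZZ_{\ge0}[q]\,s^{(k)}_\theta(X;q)$.
\end{theorem}

We pass from $R$ to $A$ through Hessenberg varieties. Let $G_\bi$ be the graph on $[n]$ in which $v<v'$ are joined when $i_v-i_{v'}\in\{0,1\}$. It is the unit interval graph of the points $-i_v-v/n$. Let $\lhd$ be the order of these points. An \emph{inversion} of a map $\rho\colon[n]\to\ZZ_{>0}$ is an edge $v\lhd v'$ with $\rho(v)>\rho(v')$, and $\inv_\bi\rho$ is the number of inversions.

Let $\cB$ be the space of functions $f\colon\mathcal W\times S_n\to\CC[\xi]$ such that
\[
f(\bi,w)\equiv f(\bi,w\cdot(v\ v'))\pmod{\xi_{w(v)}-\xi_{w(v')}}\quad\text{for every edge }\{v,v'\}\text{ of }G_\bi.
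\]
It is a left $A$-module, with $(w'f)(\bi,w)=w'\bigl(f(\bi,w'^{-1}w)\bigr)$. Let $\cB_\bi$ be the summand supported on $\{\bi\}\times S_n$.

By \cite{Tym}, $\cB_\bi$ is the equivariant cohomology of the regular semisimple Hessenberg variety of $G_\bi$, with the dot action. Hence $\cB_\bi\cong\CC[\xi]\otimes V_\bi$, where $V_\bi$ is the ordinary cohomology. By \cite{BC,GP}, $\omega\Frob V_\bi$ is the sum of $q^{\inv_\bi\rho}X^\rho$ over the proper colorings $\rho$ of $G_\bi$. The plethystic identity relating proper and arbitrary colorings \cite[Section 3]{CM} then gives
\begin{equation}\label{eq:LLT}
\Frob\cB_\bi=(\Frob V_\bi)\Bigl[\frac X{1-q}\Bigr]=(1-q)^{-n}\sum_{\rho\colon[n]\to\ZZ_{>0}}q^{\inv_\bi\rho}X^\rho .
\end{equation}

The rules
\[
(f1_\bj)(\bi,w)=[\bi=\bj]f(\bi,w),\quad(fy_v)(\bi,w)=\xi_{w(v)}f(\bi,w),\quad(f\tau_v)(\bi,w)=-f(\bi\tau_v,w\tau_v)
\]
define a right action of $R$ on $\CC(\xi)$-valued functions, and this action commutes with $A$. Put $N=\sum_i\binom{n_i}2$.

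\begin{lemma}\label{lem:free}
The space $\cB$ is a free right $R$-module on one generator of degree $N$.
\end{lemma}

\begin{proof}
In the three cases defining $\psi_v1_\bi$, the value $(f\psi_v)(\bi,w)$ is
\[
\frac{f(\bi,w)-f(\bi,w\tau_v)}{\xi_{w(v)}-\xi_{w(v+1)}},\qquad(\xi_{w(v)}-\xi_{w(v+1)})f(\bi\tau_v,w\tau_v),\qquad-f(\bi\tau_v,w\tau_v).
\]
Let $f\in\cB$. In the first case, the quotient is a polynomial and is invariant under $w\mapsto w\tau_v$. For any edge other than $\{v,v+1\}$, its numerator and denominator both satisfy the congruence, since $\tau_v$ is an automorphism of $G_\bi$. The denominator is prime to the modulus, so the quotient satisfies it too. In the other two cases, $\tau_v$ carries every edge of $G_\bi$ to an edge of $G_{\bi\tau_v}$, except for $\{v,v+1\}$ in the second case. There the linear factor supplies the congruence. So $\cB$ is stable under $R$.

Call $\bi w^{-1}$ the \emph{type} of $(\bi,w)$, and order types lexicographically. The functions supported on types at most $\bj$ form an $R$-submodule $\cB_{\le\bj}$. For fixed $\bi$, order $S_n$ by type, then by length, then arbitrarily. Exchanging the two values of an inversion of $w$ either raises the type, or keeps the type and raises the length. So if $f\in\cB_\bi$ has leading point $w$, then $f(\bi,w)$ is divisible by the product $\pi_{\bi,w}$ of the forms $\xi_{w(v)}-\xi_{w(v')}$ over the inversions of $w$. By \eqref{eq:LLT}, Lemma \ref{lem:count} applies to $\cB_\bi$.

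In particular, there is $\beta_\bj\in\cB_\bj$ whose leading point is the identity and whose degree is $\deg\pi_{\bj,1}=N$. Let $\psi_w$ be the product of the $\psi_v$ along a reduced word of $w$, and let $\bi=\bj w$. Then $\beta_\bj\psi_w\in\cB_\bi$ has leading point $w$, and its degree is
\[
N+\sum_{v<v',\ w(v)>w(v')}\bigl([i_v=i_{v'}+1]-[i_v=i_{v'}]\bigr)=\inv_\bi w .
\]
Its leading value is thus a nonzero scalar multiple of $\pi_{\bi,w}$. By Lemma \ref{lem:count}, the elements $\beta_\bj\psi_w$, for $w\in S_n$, form a $\CC[\xi]$-basis of $\cB_{\le\bj}/\cB_{<\bj}$. In this quotient $\xi_v\beta_\bj=\beta_\bj y_v$, so multiplication by $\beta_\bj$ maps $1_\bj R$ onto it. This map is injective, because the image of $1_\bj\sum_wg_w(y)w$ has the value $\pm\pi_{\bj,1}g_w(\xi)$ at $(\bj w,w)$. The modules $1_\bj R$ are projective, so the filtration splits and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:functor}
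Let $M$ be a finite-dimensional, nonnegatively graded $R$-module. Then $\Theta(\ch M)$ is the Frobenius characteristic of a graded $S_n$-module, and
$\omega\Theta(\ch M)\in\sum_\theta\ZZ_{\ge0}[q]\,s^{(k)}_\theta(X;q)$.
\end{theorem}

\begin{proof}
Let $F(M)$ be the $A$-module $\cB\otimes_RM$ with degrees lowered by $N$. By Lemma \ref{lem:free}, $F$ is exact and $F(M)\cong M$ as a graded vector space. The proof of that lemma gives
\[
\ch(R1_\bi)=q^{-N}(1-q)^{-n}\sum_{w\in S_n}q^{\inv_\bi w}\,\bi w^{-1}.
\]
Standardize as in Lemma \ref{lem:std}, with $i_v$ playing the role of the row of the vertex $v$, and compare with \eqref{eq:LLT}. This shows that $\Frob F(M)=\Theta(\ch M)$ for $M=R1_\bi$. Both sides are additive, so by the two facts recalled above the equality holds for all finitely generated $M$.

The graph $G_\bi$ is covered by $k$ cliques, so a proper coloring uses each color at most $k$ times. Hence $V_\bi\otimes\mathrm{sgn}$ contains only modules $S^\theta$ with $\theta_1\le k$. Apply $F(-)\otimes\mathrm{sgn}$ to a free resolution of $M$. The result is a projective resolution of $F(M)\otimes\mathrm{sgn}$ by sums of shifts of the modules $\CC[\xi]\otimes V_\bi\otimes\mathrm{sgn}$. These have no nonzero map to $S^\theta$ when $\theta_1>k$, so Theorem \ref{thm:kato} applies to $F(M)\otimes\mathrm{sgn}$.
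\end{proof}

\section{Functions on fillings and proof of Theorems \ref{thm:main} and \ref{thm:multi}}

Assume that $\nu$ has at most $k$ rows. Let $\Omega$ be the set of standard fillings of the columns of $\nu$ with $|\nu|-n$ holes, placed in any columns. Take $n_1=\nu_1-|\nu|+n$ and $n_i=\nu_i$ for $i\ge2$, so that the row words lie in $\mathcal W$. Let $\bS=\CC[x_1,\ldots,x_p]$, with one variable for each column.

Regard $1_\bi$ and $y_v$ as functions $\Omega\to\bS$ by setting $1_\bi(\sigma)=[\bi(\sigma)=\bi]$, and $y_v(\sigma)=x_a$ if $v$ lies in column $a$. Let $L$ be the resulting image of $\bigoplus_\bi\bS[y]1_\bi$. The action of $R$ descends to $L$, since
\begin{equation}\label{eq:action}
(\psi_vf)(\sigma)=\begin{cases}
\dfrac{f(\sigma)-f(\tau_v\sigma)}{y_v(\sigma)-y_{v+1}(\sigma)}&\text{if $v$ and $v+1$ are in the same row},\\[8pt]
(y_v(\sigma)-y_{v+1}(\sigma))f(\tau_v\sigma)&\text{if $v+1$ is one row higher than $v$},\\
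f(\tau_v\sigma)&\text{otherwise.}
\end{cases}
\end{equation}

Fix a monomial order on the monomials in $\bt$. Let $L_{\le\mathfrak u}$ consist of the elements of $L$ supported on $\{\bt^\sigma\le\mathfrak u\}$. If $\bt^\sigma>\bt^{\tau_v\sigma}$, then $v+1$ is directly above $v$ in $\sigma$, and so $(\psi_vf)(\sigma)=0$. Hence $L_{\le\mathfrak u}$ is an $R\otimes\bS$-submodule. We view
\[
\gr L=\bigoplus_{\mathfrak u}L_{\le\mathfrak u}/L_{<\mathfrak u}
\]
as a space of functions on $\Omega$, by restricting the $\mathfrak u$-th summand to $\{\bt^\sigma=\mathfrak u\}$.

The multigraded module $\gr L$ does not depend on an arrangement, but every arrangement will give a basis of it. Given an arrangement, order $\Omega$ totally by the following successive criteria.
\begin{itemize}
\item[(i)] Compare the monomials $\bt^\sigma$.
\item[(ii)] Compare lexicographically the increasing sequences of the positions of the holes.
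\item[(iii)] Scan the rows from the bottom up, each from left to right, and find the first cell where the two fillings differ. Let $z$ be the entry beneath it. The smaller filling is the one whose entry comes later in the list $z+1,\ldots,n,1,\ldots,z-1$, or in $1,\ldots,n$ if $z=\infty$.
\end{itemize}
Note that $x$ comes later than $y$ in this list exactly when $\chi(x,y,z)=1$.

\begin{lemma}\label{lem:basis}
For every arrangement, the hypotheses of Lemma \ref{lem:count} hold for $L$ with
\[
\pi_\sigma=\prod_{(a,b)}(x_a-x_b)^{\inv_{ab}(\sigma)}.
\]
\end{lemma}

\begin{proof}
Fix a pair $(a,b)$ and a cube. For $i$ free, put $\eta_i=\iota_i$ if $a$ is left of $b$, and $\eta_i=\kappa_i$ otherwise. Then $\inv_{ab}=\sum\eta_i$. By Lemma \ref{lem:cube}(1), the $\eta_i$ are coordinates on the cube, and they comprise all but one of the bits of each block.

\emph{Step 1. Changing one coordinate $\eta_i$ from $0$ to $1$ makes the filling smaller.}
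At most one other bit changes, so the sum of the bits does not decrease and $D$ does not increase. Let $[r,s]$ be the block concerned. If the changed coordinate is one of $\iota_{r+1},\ldots,\iota_s$, then one of $D_2,\ldots,D_h$ drops and the others are fixed. Then $\bt^\sigma$ decreases by \eqref{eq:weight}.

Otherwise the change flips the block, and $\bt^\sigma$ does not increase. Suppose that $\bt^\sigma$ is unchanged. Let $c$ be the left and $c'$ the right column of the pair. We claim that $\chi(c_r,c'_r,c_{r-1})$ changes from $0$ to $1$. If $c=a$, this number is the changed coordinate $\iota_r$. If $c=b$, then $\delta\ne1$, so $D$ is unchanged, and $\iota_r$ drops as $\kappa_s$ rises. Both or neither of $a_{r-1},b_{r-1}$ lie strictly between $a_r$ and $b_r$, so $\chi(b_r,a_r,b_{r-1})=1-\iota_r$. This proves the claim. If one of $a_r,b_r$ is a hole, the claim says that it moves to the left, and (ii) applies. If not, (iii) applies.

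\emph{Step 2. Divisibility.}
Let $f\in L$ have leading point $\sigma$, and consider the cube of $\sigma$. Let $\ell$ be its dimension, $e=\inv_{ab}(\sigma)$ and $u=x_a-x_b$. By Lemma \ref{lem:cube}(1), each set $\{\eta_i=0\}$ is the support of a function $g_i$ of one of the forms
\[
\epsilon_l,\qquad1-\epsilon_l,\qquad\epsilon_l-\epsilon_{l-1},\qquad\epsilon_l+\epsilon_{l-1}-1.
\]
Let $g$ be the product of the $g_i$ with $\eta_i(\sigma)=0$. It has degree at most $\ell-e$. By Step 1, every point of its support other than $\sigma$ is larger than $\sigma$. Therefore
\[
\sum_{\epsilon\in\{0,1\}^\ell}(-1)^{\sum\epsilon_i}g(\epsilon)f(\epsilon)=\pm f(\sigma).
\]
On the cube, each $y_v$ is constant or equals $x_b+u\epsilon_i$ or $x_a-u\epsilon_i$. So modulo $u^e$, the function $f$ is a polynomial in the $\epsilon_i$ of degree less than $e$. The alternating sum kills polynomials of degree less than $\ell$, so $u^e$ divides $f(\sigma)$. This holds for every pair, and thus $\pi_\sigma$ divides $f(\sigma)$.

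\emph{Step 3. Counting.}
Fix $\bi\in\mathcal W$. We claim that
\begin{equation}\label{eq:mahonian}
\sum_{\sigma\in\Omega,\ \bi(\sigma)=\bi}q^{\inv\sigma}=\prod_{i=1}^k\prod_{l=1}^{n_i}(1+q+\cdots+q^{\nu_i-l}).
\end{equation}
By Lemma \ref{lem:exchange}, summed over the sets of holes, the left side does not depend on the arrangement. So take the arrangement $1,\ldots,p$ and fill the rows from the bottom up. Row $1$ contributes the inversions of a word with $n_1$ distinct letters and $\nu_1-n_1$ letters $\infty$, which gives the factor $i=1$. Fill a higher row from left to right. By the note after (iii), the possible entries of its $l$-th cell contribute $0,1,\ldots,\nu_i-l$ through the pairs $(l,b)$. This proves \eqref{eq:mahonian}.

Now consider the monomials $y_1^{\alpha_1}\cdots y_n^{\alpha_n}1_\bi$ with $\alpha_v\le\nu_i-l$ when $v$ is the $l$-th position of the letter $i$ in $\bi$. Once $1,\ldots,v-1$ are placed, $y_v$ can take $\nu_i-l+1$ distinct values. Descending induction on $v$ thus shows that these monomials are linearly independent over $\bS$ as functions on $\Omega$. Their degrees are enumerated by \eqref{eq:mahonian}, which gives the required bound on $\dim_qL$.
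\end{proof}

For $f\in\gr L$, let $f|_j$ be its restriction to the fillings with holes $Z_j$. For $j\in[m]$ and $J\subseteq[m]\setminus j$, define
\[
\Lambda_{j,J}=\{f|_j:\ f\in\gr L,\ f|_l=0\text{ for all }l\in J\}.
\]
These are multigraded $R\otimes\bS$-modules, because $\sigma$ and $\tau_v\sigma$ in \eqref{eq:action} have the same holes. For an $\bS$-module $\Lambda$ we write $\overline\Lambda=\Lambda/(x_1,\ldots,x_p)\Lambda$.

Call an arrangement \emph{adapted} to $(j,J)$ if the columns of $c_1,\ldots,c_m$ are at the right end, and $J$ is the set of $l$ such that $c_l$ is right of $c_j$ in case (P), or left of $c_j$ in case (S).

\begin{lemma}\label{lem:lattices}
\begin{enumerate}
\item $\Lambda_{j,J}$ is free over $\bS$, and $\ch\overline\Lambda_{j,J}=\sC_{Z_j}$ for any adapted arrangement. In particular $\ch\overline\Lambda_{j,\varnothing}=\sH_j$.
\item For fixed $j$ there are linearly independent linear forms $u_l\in\bS$, $l\ne j$, such that $u_l\Lambda_{j,J}\subseteq\Lambda_{j,J\cup l}\subseteq\Lambda_{j,J}$.
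\end{enumerate}
\end{lemma}

\begin{proof}
(1) In an adapted arrangement, $Z_1,\ldots,Z_m$ are the $m$ largest sets of holes for criterion (ii), and $J=\{l:Z_l>Z_j\}$. Take the basis $f_\sigma$ given by Lemmas \ref{lem:count} and \ref{lem:basis}. We may assume that $f_\sigma\in1_{\bi(\sigma)}L$. The elements of $\gr L$ with $f|_l=0$ for all $l\in J$ are spanned by the classes of those $f_\sigma$ for which the set of holes of $\sigma$ is at most $Z_j$. Restriction to $Z_j$ kills the classes with a smaller set of holes. The others remain independent by triangularity, and the class of $f_\sigma$ has multidegree $q^{\inv\sigma}\bt^\sigma$.

(2) The element $\Upsilon=\sum_\bi\sum_{v:\,i_v=1}y_v1_\bi$ of $R$ multiplies $f|_l$ by $\upsilon_l=\sum_{a\notin Z_l}x_a$. Applying $\Upsilon-\upsilon_l$ gives the first inclusion, with $u_l=\upsilon_j-\upsilon_l$. Up to sign, $u_l$ is the difference of the variables attached to the columns of $c_j$ and $c_l$, so these forms are independent. The second inclusion is immediate.
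\end{proof}

The next lemma is modeled on the local splitting of parabolic bundles along a normal crossing divisor; compare \cite{IS}.

\begin{lemma}\label{lem:boolean}
Let $u_l$, $l\in E$, be linearly independent linear forms in a polynomial ring $\bS$. Let $\Lambda_J$, $J\subseteq E$, be multigraded $R\otimes\bS$-modules, free of finite rank over $\bS$, with $u_l\Lambda_J\subseteq\Lambda_{J\cup l}\subseteq\Lambda_J$. Then there are finite-dimensional subquotients $\Phi_K$, $K\subseteq E$, of $\Lambda_\varnothing$ such that
\[
\ch\overline\Lambda_J=\sum_{K\subseteq E}q^{|K\cap J|}\ch\Phi_K\qquad\text{for all }J\subseteq E.
\]
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $E$ is empty, take $\Phi_\varnothing=\overline\Lambda_\varnothing$. Otherwise fix $l\in E$, and for $J\subseteq E\setminus l$ put
\[
\Lambda'_J=\Lambda_J/\Lambda_{J\cup l},\qquad\Lambda''_J=\Lambda_{J\cup l}/u_l\Lambda_J.
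\]
These modules are killed by $u_l$ and have projective dimension at most $1$ over $\bS$. By the Auslander--Buchsbaum formula they are free over $\bS/(u_l)$.

Multiplication by $u_J=\prod_{l'\in J}u_{l'}$ induces a map $\Lambda'_\varnothing\to\Lambda'_J$. Its composite with the natural map $\Lambda'_J\to\Lambda'_\varnothing$ is multiplication by $u_J$ on $\Lambda'_J$, which is injective. So the $\Lambda'_J$ embed in $\Lambda'_\varnothing$, and they satisfy the hypotheses over $\bS/(u_l)$. The same argument applies to the $\Lambda''_J$.

There are exact sequences of free $\bS/(u_l)$-modules
\begin{gather*}
0\to\Lambda''_J\to\Lambda_J/u_l\Lambda_J\to\Lambda'_J\to0,\\
0\to\Lambda'_J\xrightarrow{\,u_l\,}\Lambda_{J\cup l}/u_l\Lambda_{J\cup l}\to\Lambda''_J\to0.
\end{gather*}
They give $\ch\overline\Lambda_J=\ch\overline{\Lambda'_J}+\ch\overline{\Lambda''_J}$ and $\ch\overline\Lambda_{J\cup l}=q\ch\overline{\Lambda'_J}+\ch\overline{\Lambda''_J}$. For $K\subseteq E\setminus l$, take $\Phi_{K\cup l}=\Phi'_K$ and $\Phi_K=\Phi''_K$, where $\Phi'_K$ and $\Phi''_K$ are given by induction.
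\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Apply Lemma \ref{lem:boolean} to the modules $\Lambda_{j,J}$ for each $j$, and add $j$ to the indexing sets. We obtain finite-dimensional, nonnegatively multigraded $R$-modules $\Phi_{j,K}$, for $j\in K\subseteq[m]$, whose characters $\phi_{j,K}$ satisfy
\begin{equation}\label{eq:boolean}
\ch\overline\Lambda_{j,J}=\sum_{K\ni j}q^{|K\cap J|}\phi_{j,K}.
\end{equation}

Let $j\ne l$ and $J\subseteq[m]\setminus\{j,l\}$. Choose an arrangement adapted to $(j,J)$ in which the columns of $c_j$ and $c_l$ are neighbors. It is also adapted to $(l,J\cup j)$. After exchanging these two columns, it is adapted to $(j,J\cup l)$ and to $(l,J)$. By Lemma \ref{lem:lattices}(1), Lemma \ref{lem:exchange}(2) and \eqref{eq:zeta}, there are $P,Q'$ with
\begin{align*}
\ch\overline\Lambda_{j,J}&=P+T_jQ',&\ch\overline\Lambda_{j,J\cup l}&=qP+T_jQ',\\
\ch\overline\Lambda_{l,J}&=P+T_lQ',&\ch\overline\Lambda_{l,J\cup j}&=qP+T_lQ'.
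\end{align*}
Comparing the first line with \eqref{eq:boolean} gives
\[
P=\sum_Kq^{|K\cap J|}\phi_{j,K\cup\{j,l\}},\qquad Q'=\sum_Kq^{|K\cap J|}\phi_{j,K\cup j}/T_j,
\]
where $K$ runs over the subsets of $[m]\setminus\{j,l\}$. The second line gives the same formulas with $j$ and $l$ exchanged. The matrix $(q^{|K\cap J|})_{K,J}$ is a tensor power of $\left(\begin{smallmatrix}1&1\\1&q\end{smallmatrix}\right)$, so it is invertible over $\mathbb Q(q)$. Hence
\[
\phi_{j,K\cup\{j,l\}}=\phi_{l,K\cup\{j,l\}},\qquad\phi_{j,K\cup j}/T_j=\phi_{l,K\cup l}/T_l .
\]
It follows that $\phi_{j,K}\prod_{l\notin K}T_l$, for $j\in K\subseteq[m]$, depends only on $d=m-|K|$. It is the character of a nonnegatively multigraded module $M_d$, namely a shift of $\Phi_{j,K}$. For $J=\varnothing$, equation \eqref{eq:boolean} becomes
\begin{equation}\label{eq:SF}
\sH_j=\sum_{d=0}^{m-1}e_d(T_l^{-1}:l\ne j)\,\ch M_d,
\end{equation}
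where $e_d$ is the elementary symmetric polynomial.

Lagrange interpolation of $z^d$ at the points $z=-T_j$ gives, for $0\le d<m$,
\[
\sum_{j=1}^m(-T_j)^d\prod_{l\ne j}\frac{T_l}{T_l-T_j}\,\prod_{l\ne j}\Bigl(1+\frac z{T_l}\Bigr)=z^d.
\]
Comparing coefficients of $z$ inverts \eqref{eq:SF} and yields the stated formula for $\ch M_d$. The remaining assertions follow from Theorem \ref{thm:functor}, applied to each $\bt$-homogeneous summand of $M_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If every $\mu^j$ has at most $k$ rows, then so does $\nu$. Set all $t_i=t$ in Theorem \ref{thm:multi} and use Lemma \ref{lem:special} to obtain the positivity.

Conversely, the functions $\omega\Htilde_\mu$, where $\mu\vdash n$ has at most $k$ rows, lie in the $\mathbb Q(q,t)$-span of the $k$-Schur functions of degree $n$ \cite[Corollary C]{Kato}. By counting, they form a basis of this span. Each $\Htilde_{\mu^j}$ has a nonzero coefficient in \eqref{eq:Id}. So $\omega I_d$ lies in the span only if every $\mu^j$ has at most $k$ rows.
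\end{proof}

\end{document}
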